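\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\phi{\varphi}

\begin{document}

\title[CR maps between closed orbits]{A short proof of partial rigidity for CR maps between closed $SU(\ell,m)$-orbits in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{homogeneous CR manifold, CR map, standard embedding, orthogonal map}
\subjclass[2020]{32V40, 32H02, 32M10, 14M15}

\begin{abstract}
S.-Y. Kim proved that a transversal CR embedding between closed orbits of $SU(\ell,m)$ and $SU(\ell',m')$ in Grassmannians splits into a standard embedding and a map into a null subgrassmannian, provided that the signature difference is small. We give a short proof of this theorem. It consists of a dimension count for the linear spans of images of subgrassmannians, followed by the fundamental theorem of projective geometry. The map need not be an embedding, and the source may be a hyperquadric. As an application, we recover Kim's criterion for a global CR map to be a standard embedding.
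\end{abstract}

\maketitle

\section{Introduction}

The rigidity theory of CR maps began with the theorems of Poincar\'e \cite{P07} and Alexander \cite{A74} on local equivalences of spheres. Webster \cite{W79}, Faran \cite{Fa86} and Huang \cite{H99} showed that linearity persists in small codimension. In higher rank there are the theorem of Tsai \cite{T93} on proper maps between bounded symmetric domains and that of Kim--Zaitsev \cite{KZ13} on CR maps between their Shilov boundaries.

When the Levi form is indefinite, the difference of the signatures takes the place of the codimension. This was shown for hyperquadrics by Baouendi--Huang \cite{BH05} and Baouendi--Ebenfelt--Huang \cite{BEH11}. For closed orbits in Grassmannians, Ng \cite{Ng} treated the case of equal signatures and Kim \cite{K} the case of small signature difference. Kim's proof, the only one that we know, normalizes moving frames, follows a null space along chains of subgrassmannians by means of projective fundamental forms, and then applies rigidity theorems of Mok \cite{M08} and Ng \cite{Ng}.

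Let $q\le\ell\le m$ be positive integers, and put $n=\ell+m$ and $p=n-q$. Let $V=\C^n$ carry the standard Hermitian form $\langle\,,\rangle$ with $\ell$ negative and $m$ positive eigenvalues. A subspace is \emph{null} if the form vanishes on it. We write $Gr(k,E)$ for the Grassmannian of $k$-planes in a vector space $E$. The null $q$-planes form the closed $SU(\ell,m)$-orbit $S=S^\ell_{q,p}$ in $Gr(q,V)$. Primed letters refer to a second orbit $S'=S^{\ell'}_{q',p'}\subset Gr(q',V')$. A \emph{standard embedding} is a map $Z\mapsto AZ\oplus K_0$, where $A$ is linear and injective and $K_0$ is a fixed subspace with $K_0\cap AV=0$.

Our aim is to give an elementary proof of the following theorem.

\begin{theorem}\label{main}
Let $f:(S^\ell_{q,p},Z_0)\to(S^{\ell'}_{q',p'},Z_0')$ be a germ of a smooth CR map which is transversal in the sense of Definition~\ref{trans}. Suppose that
\begin{equation}\label{ineq}
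\ell'-q'<2(\ell-q).
\end{equation}
Then there are a linear map $A:V\to V'$ with $\langle Av,Aw\rangle'=\pm\langle v,w\rangle$ and a null subspace $K\perp AV$ such that, near $Z_0$,
\begin{equation}\label{form}
f(Z)+K=AZ\oplus K.
\end{equation}
Moreover $q'\ge q$ and $p'\ge p$, and after an automorphism of the target,
$$f=(f_1,f_2)\in Gr(q',L)\times Gr(q',N).$$
Here $f_1$ is a standard embedding of $Gr(q,V)$, the map $f_2$ is holomorphic, $Gr(q',N)\subset S^{\ell'}_{q',p'}$, and $\dim N\le\ell'-\ell+q$.
\end{theorem}

As in \cite{K}, the notation $(f_1,f_2)$ means that $L\cap N=Z_0'$ and that, in standard matrix coordinates centered at $Z_0'$, the map $f$ consists of the column blocks $f_1$ and $f_2$, any remaining columns being zero. The same method gives the global consequence drawn in \cite{K}.

\begin{corollary}\label{cor}
Let $f:S^\ell_{q,p}\to S^{\ell'}_{q',p'}$ be a smooth CR map, defined and transversal everywhere. If \eqref{ineq} holds and
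$$q'(\ell'-\ell+q-q')<q(\ell-q),$$
then $f$ is the restriction of a standard embedding.
\end{corollary}

These are Theorem~1.1 and Corollary~1.2 of \cite{K}, where it is assumed in addition that $q>1$ and that $f$ is an embedding.

Our approach is modeled on that of Gao--Ng \cite{GN1}, who treat the case $q=q'=1$ by playing the preservation of orthogonality against the dimensions of linear spans. Gao \cite{G25,G26} carried orthogonal maps over to Grassmannians in order to study maps from spheres to Shilov boundaries. The spans $E_\sharp$ used below appear in \cite{K}, following \cite{Ng}. Lemma~\ref{step} is a Grassmannian analogue of \cite[Proposition~3.5(ii)]{GN1}, a statement in the spirit of \cite{Fa86} which is derived there from a hyperplane restriction theorem \cite{GN2}. What we add is a direct proof of this analogue, and the observation that, together with transversality, it produces from $f$ a map between \emph{projective spaces} sending lines to lines. Apart from basic facts on holomorphic functions, the only result quoted in the proof of Theorem~\ref{main} is the extension theorem of Boggess--Polking \cite{BP82}, which is also used in \cite{K}.

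In \S2 we express the hypotheses on $f$ in terms of orthogonality. The dimension count is in \S3. In \S4 we show that $f$ is linear modulo a fixed null space, and in \S5 we deduce Theorem~\ref{main} and Corollary~\ref{cor}.

\section{Preliminaries and orthogonality}

Since $\ell'\ge q'$, condition \eqref{ineq} forces $q<\ell$, which we assume from now on. In particular $p>m\ge\ell>q$.

Choose a basis of $V$ whose first $q$ vectors span $Z_0$ and in which the form has matrix
$$\begin{pmatrix}0&0&I_q\\0&J&0\\I_q&0&0\end{pmatrix},\qquad
J=\begin{pmatrix}-I_{\ell-q}&0\\0&I_{m-q}\end{pmatrix}.$$
A $q$-plane $Z$ near $Z_0$ is the row space of a unique matrix $(I_q,x,y)$, and
\begin{equation}\label{perp}
Z\perp\tilde Z\iff y+\tilde y^*+xJ\tilde x^*=0.
\end{equation}
Thus $S$ is given by $y+y^*+xJx^*=0$. It is a generic real submanifold, so a holomorphic function that vanishes on an open piece of $S$ vanishes near that piece. The same description, with $\ell$ in place of $q$, shows that the null $\ell$-planes form a generic submanifold of $Gr(\ell,V)$.

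\begin{lemma}\label{orth}
A germ of a smooth CR map $f:(S,Z_0)\to S'$ extends holomorphically to a ball $U$ centered at $Z_0$ in the coordinates $(x,y)$. If $U$ is small enough, then $f(Z)\perp f(\tilde Z)$ whenever $Z,\tilde Z\in U$ and $Z\perp\tilde Z$.
\end{lemma}

\begin{proof}
The theorem of \cite{BP82} says that smooth CR functions near a point of a smooth generic submanifold extend holomorphically to a full neighborhood of the point, provided that the convex hull of the values of the Levi form there is the whole normal space. Our Levi form is $x\mapsto xJx^*$, up to a constant factor. As $J$ is indefinite, its values include $\pm\xi\xi^*$ for every column vector $\xi$, and their convex hull consists of all Hermitian matrices. So $f$ extends.

The rest is the usual polarization. Let $\zeta_1(Z),\dots,\zeta_{q'}(Z)$ be a holomorphic basis of $f(Z)$. On orthogonal pairs we eliminate $\tilde y^*$ by \eqref{perp}, and $\langle\zeta_a(Z),\zeta_b(\tilde Z)\rangle'$ becomes a holomorphic function of $(x,y,\tilde x^*)$. It vanishes on the maximally totally real submanifold $\{Z=\tilde Z\in S\}$, hence everywhere near the origin.
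\end{proof}

Write $T^c$ for complex tangent spaces.

\begin{definition}\label{trans}
{\rm A CR map $f:S\to S'$ is \emph{transversal} at $Z_0$ if the induced map $T_{Z_0}S/T^c_{Z_0}S\to T_{f(Z_0)}S'/T^c_{f(Z_0)}S'$ is injective.}
\end{definition}

\begin{lemma}\label{rank}
Let $f$ be transversal at $Z_0$, and let $K\subset V'$ be a subspace orthogonal to $f(Z)$ for all $Z\in S$ near $Z_0$. Then
$$\dim f(Z_0)/(f(Z_0)\cap K)\ge q.$$
\end{lemma}

\begin{proof}
Move a basis $z_1,\dots,z_q$ of $Z_0$ along a curve in $S$. The matrix $(\langle\dot z_\alpha,z_\beta\rangle)$ defines a skew-Hermitian form on $Z_0$, equal to $\dot y$ in our coordinates. This identifies $T_{Z_0}S/T^c_{Z_0}S$ with the space of all such forms, of real dimension $q^2$. The image curve gives in the same way the form $(\langle\dot\zeta_a,\zeta_b\rangle')$ on $f(Z_0)$. Since $\dot\zeta_a\perp K$, this form descends to $f(Z_0)/(f(Z_0)\cap K)$. If that quotient has dimension $r$, transversality gives $q^2\le r^2$.
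\end{proof}

\section{Linear spans along subgrassmannians}\label{spans}

In this section $W$ is a finite-dimensional vector space, and $g(Z)\subset W$ is the span of finitely many holomorphic maps $g_a:U\to W$. For $q\le k\le n$, let $U_k$ be the set of $k$-planes in $V$ that contain some $Z\in U$. It is open in $Gr(k,V)$. It is also connected, being the image of the bundle of pairs $Z\subset E$ over $U$. For $E\in U_k$ put
$$E_\sharp=\sum_{Z\in U,\ Z\subset E}g(Z),\qquad d_k=\max_{E\in U_k}\dim E_\sharp.$$
We call $E$ \emph{regular} if $E\in U_k$ and $\dim E_\sharp=d_k$.

\begin{lemma}\label{basic}
{\rm (i)} Let $G\subset V$ be a subspace and $\O\subset U_k$ a nonempty open subset of $Gr(k,G)$. Then $G_\sharp=\sum_{E\in\O}E_\sharp$.

{\rm (ii)} The regular $k$-planes form the complement of a proper analytic subset of $U_k$, and on them $E\mapsto E_\sharp$ is holomorphic.
\end{lemma}

\begin{proof}
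(i) The condition $Z\subset G$ is affine in $(x,y)$, so $U\cap Gr(q,G)$ is connected. The $Z\in U$ lying in some $E\in\O$ form a nonempty open subset of it. A linear functional that kills $g(Z)$ on this subset kills $G_\sharp$, by the identity theorem.

(ii) For $E$ near a given $E_0\in U_k$, choose $\gamma_E\in GL(V)$ holomorphic in $E$, with $\gamma_EE_0=E$ and $\gamma_{E_0}=\mathrm{id}$. By (i), $E_\sharp$ is spanned by the vectors $g_a(\gamma_EZ)$, where $Z$ runs over a fixed small open subset of $U\cap Gr(q,E_0)$. These vectors are holomorphic in $E$, and $E$ is regular exactly when one of their minors of order $d_k$ is nonzero.
\end{proof}

The projections of a flag manifold to Grassmannians are open maps. Hence a flag whose members lie in the sets $U_k$ can be perturbed so that all its members are regular.

\begin{lemma}\label{step}
Let $q\le k\le n-2$. If $d_{k+1}\le d_k+1$, then $d_{k+2}\le d_{k+1}+1$.
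\end{lemma}

\begin{proof}
Take regular subspaces $F\subset E\subset G$ of dimensions $k,k+1,k+2$. We must show that $\dim G_\sharp/E_\sharp\le1$, and we may assume $G_\sharp\ne E_\sharp$. Let $\O$ be the set of hyperplanes $H\ne E$ of $G$ for which $H\cap E$ is regular. It is open, and it contains every such hyperplane through $F$. For $H\in\O$, let $\lambda(H)$ be the image of $H_\sharp$ in $G_\sharp/E_\sharp$. Since $(H\cap E)_\sharp\subset H_\sharp\cap E_\sharp$,
$$\dim\lambda(H)\le d_{k+1}-d_k\le1.$$

By Lemma~\ref{basic}(i), some $H_1\in\O$ contains a $Z_1\in U$ with $g(Z_1)\not\subset E_\sharp$. Let $\O_1$ be the open set of those $H\in\O\setminus\{H_1\}$ for which $H\cap H_1$ contains some $Z\in U$ with $g(Z)\not\subset E_\sharp$. It is nonempty, since $Z_1$ has codimension at least two in $G$ and so $H_1$ can be moved while still containing $Z_1$. For $H\in\O_1$, both $\lambda(H)$ and $\lambda(H_1)$ equal the image of $g(Z)$. Applying Lemma~\ref{basic}(i) to $\O_1$, we get $G_\sharp/E_\sharp=\lambda(H_1)$.
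\end{proof}

\begin{proposition}\label{growth}
Let $r<2(\ell-q)$, and suppose that $\dim E_\sharp\le d_q+r$ for every null $E\in U_\ell$. Then $d_\ell\le d_q+r$, and
$$d_{k+1}\le d_k+1\qquad\text{for }\ \ell-1\le k<n.$$
\end{proposition}

\begin{proof}
The null $\ell$-planes form a generic submanifold, which meets $U_\ell$ because $Z_0$ lies in a null $\ell$-plane. By Lemma~\ref{basic}(ii), one of them is regular. Hence $d_\ell-d_q\le r<2(\ell-q)$, and one of the $\ell-q$ differences $d_{k+1}-d_k$, $q\le k<\ell$, is at most $1$. By Lemma~\ref{step}, so are all later differences.
\end{proof}

\section{Fixed null space and linearity}

We need a local form of the fundamental theorem of projective geometry. It is classical (compare \cite{Sh95}), and we include the proof.

\begin{lemma}\label{lines}
Let $\Omega\subset\P(V)$ be open and connected, and let $\phi:\Omega\to\P(W)$ be a holomorphic map whose image is not contained in a line. Suppose that $\phi(\Lambda\cap\Omega)$ lies in a line for every $\Lambda$ in a nonempty open set $\mathcal L$ of lines meeting $\Omega$. Then $\phi$ is induced by a linear map $B:V\to W$.
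\end{lemma}

\begin{proof}
The lines of $\mathcal L$ sweep out an open set, so one of them passes through a point of $\Omega$ where $d\phi\ne0$. Take affine coordinates centered at this point and at its image, and put $D=d\phi(0)$. A line $\C x\in\mathcal L$ with $Dx\neq0$ is mapped into $\C Dx$. Thus $\phi(x)\wedge Dx=0$ on an open set, and hence near $0$. As the image is not in a line, $D$ has rank at least two. So two components of $Dx$ are coprime, and it follows that $\phi(x)=Dx/u(x)$ with $u$ holomorphic near $0$ and $u(0)=1$.

For $(a,b)$ in a nonempty open set, with $a$ near $0$, the line $a+tb$ belongs to $\mathcal L$ and $Da,Db$ are independent. The vectors $(u(a+tb),\,Da+tDb)$ then lie in a $2$-plane, which must be the graph of a linear functional on the span of $Da$ and $Db$. So $u(a+tb)$ is affine in $t$. Therefore the Hessian of $u$ vanishes, and $\phi=[u(x):Dx]$ is linear in homogeneous coordinates, near $0$ and hence on $\Omega$.
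\end{proof}

Now let $f$ be as in Theorem~\ref{main}, extended to $U$ by Lemma~\ref{orth}. Put
$$M=\sum_{Z\in U}f(Z),\qquad K=M\cap M^\perp,\qquad W=M/K.$$
The space $K$ is null, and $W$ inherits a nondegenerate Hermitian form. We apply \S\ref{spans} to the image $g(Z)$ of $f(Z)$ in $W$, so that $V_\sharp=W$. By Lemma~\ref{rank}, $\dim g(Z_0)\ge q$. After shrinking $U$, which does not change $M$, we have $\dim g(Z)\ge q$ on all of $U$.

\begin{proposition}\label{linear}
There is a linear isomorphism $B:V\to W$ such that $\langle Bv,Bw\rangle'=\pm\langle v,w\rangle$ and $g(Z)=BZ$ for all $Z\in U$.
\end{proposition}

\begin{proof}
\emph{Step 1: dimensions.} Let $E\in U_\ell$ be null. By Lemma~\ref{orth}, the spaces $f(Z)$ with $Z\in U\cap Gr(q,E)$ span a null subspace $E'$, so $\dim E'\le\ell'$. For any such $Z$, the space $E_\sharp/g(Z)$ is a quotient of $E'/f(Z)$. Hence $\dim E_\sharp\le d_q+\ell'-q'$. By \eqref{ineq} and Proposition~\ref{growth},
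\begin{equation}\label{inc}
d_{k+1}\le d_k+1\qquad(\ell-1\le k<n).
\end{equation}

Call a subspace $P\subset V$ \emph{good} if $P^\perp$ is regular, and in that case put
$$P^\flat=((P^\perp)_\sharp)^\perp=\{w\in W: w\perp g(Z)\text{ for all }Z\in U\text{ with }Z\perp P\}.$$
This operation preserves inclusions. If $P$ is good and $j=\dim P\le m$, then \eqref{inc} gives
\begin{equation}\label{flat}
\dim P^\flat=d_n-d_{n-j}\le j.
\end{equation}
Since $Z_0\subset Z_0^\perp$, the good $q$-planes form an open set which is dense near $Z_0$. For good $Z\in U$ we have $g(Z)\subset Z^\flat$ by Lemma~\ref{orth}. As $\dim g(Z)\ge q$, \eqref{flat} yields
\begin{equation}\label{equal}
g(Z)=Z^\flat,\qquad d_n-d_{n-q}=q.
\end{equation}
Thus $\dim g(Z)=q$ on an open set, so $d_q=q$ and $g$ is a holomorphic map from $U$ to $Gr(q,W)$. Also, \eqref{inc} and \eqref{equal} force $d_n-d_{n-1}=1$.

\smallskip
\emph{Step 2: a map of projective spaces.} Let $\Omega\subset\P(V)$ be the set of good one-dimensional subspaces. It is open and connected by Lemma~\ref{basic}(ii). Since $d_n-d_{n-1}=1$, the formula
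$$\phi([v])=(\C v)^\flat$$
defines a map $\phi:\Omega\to\P(W)$. It is holomorphic, because $\sharp$ is holomorphic and each of the two operations $\perp$ is antiholomorphic. The good $2$-planes $P$ with $\P(P)\cap\Omega\ne\emptyset$ form a nonempty open set. For each of them, $\phi$ maps $\P(P)\cap\Omega$ into $\P(P^\flat)$, which lies in a line by \eqref{flat}.

Let $\Phi\subset W$ be the span of the image of $\phi$. We claim that $\dim\Phi>p$. Otherwise $\phi([v_1]),\dots,\phi([v_p])$ span $\Phi$ for an open dense set of $p$-tuples in $\Omega^p$. Every $[v]$ with $v\perp Z_0$ lies in the closure of $\Omega$, so a basis of $Z_0^\perp$ can be perturbed to such a tuple. Hence $Z^\perp$ has such a basis for all $Z$ in a nonempty open subset of $U$. For these $Z$, the definition of $\flat$ gives $\Phi\perp g(Z)$. Then $\Phi\perp W$ by Lemma~\ref{basic}(i), which is impossible because $W$ is nondegenerate.

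As $p\geq2$, Lemma~\ref{lines} now applies. It gives a linear map $B:V\to W$ with $BV=\Phi$ and $Bv\in(\C v)^\flat$ for all $[v]\in\Omega$.

\smallskip
\emph{Step 3: $g$ is induced by $B$.} The good $Z\in U$ with $\P(Z)\cap\Omega\neq\emptyset$ form a nonempty open set. For such $Z$ and $[v]\in\P(Z)\cap\Omega$, we have $Bv\in(\C v)^\flat\subset Z^\flat=g(Z)$. Hence $BZ\subset g(Z)$ for these $Z$, and then for all $Z\in U$ by the identity theorem. Since $B$ has rank greater than $p>q$, equality holds on a nonempty open set. So $BV=W$ by Lemma~\ref{basic}(i).

Let $[v]\in\Omega$. Then $Bv$ is orthogonal to $g(Z)\supset BZ$ for every $Z\in U$ contained in $v^\perp$, and these $Z$ span $v^\perp$. Therefore $B^*Bv\in\C v$, where $B^*$ is the adjoint for the two Hermitian forms. An operator with an open set of eigenvectors is scalar, so $\langle Bv,Bw\rangle'=c\langle v,w\rangle$ for a real constant $c$. As $B$ maps onto the nondegenerate space $W\ne0$, we have $c\ne0$, and we rescale $B$ to make $c=\pm1$. In particular $B$ is injective, so $BZ=g(Z)$ for all $Z\in U$.
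\end{proof}

\section{Partial rigidity and the proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Lift $B$ to a linear map $A:V\to M$. Since $Z_0'=f(Z_0)$ projects onto $BZ_0$, we can arrange that $AZ_0\subset Z_0'$. As $K\perp M$, the map $A$ preserves the forms up to sign, $M=AV\oplus K$, and Proposition~\ref{linear} is exactly \eqref{form}. If $E\subset V$ is a null $\ell$-plane, then $AE\oplus K$ is null. Hence $\dim K\le\ell'-\ell$.

It remains to write \eqref{form} in coordinates. Put $K_0=Z_0'\cap K$ and choose complements $K=K_0\oplus K_1$ and $V=Z_0\oplus Y$, with $Y$ the Euclidean complement of $Z_0$. Then
$$Z_0'=AZ_0\oplus K_0,\qquad V'=Z_0'\oplus AY\oplus K_1\oplus R$$
for some subspace $R$. This shows that $q'\ge q$ and $p'\ge p$. By Witt's theorem, after applying an element of $SU(\ell',m')$ we may assume that $A$ is also a Euclidean isometry and that $AV$, $K_0$, $K_1$, $R$ are mutually orthogonal for the Euclidean metric. Standard coordinates at $Z_0$ and $Z_0'$ are then obtained by writing planes as graphs of linear maps $Z_0\to Y$ and $Z_0'\to AY\oplus K_1\oplus R$.

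If $Z$ is the graph of $z$, then $f(Z)\subset AZ\oplus K$ says that
$$f(z)=\begin{pmatrix}z&h_1(z)&0\\0&h_2(z)&0\end{pmatrix}$$
with $h_1,h_2$ holomorphic. Here the rows correspond to $AZ_0$ and $K_0$, and the columns to $AY$, $K_1$ and $R$. The first column block is the standard embedding $f_1(Z)=AZ\oplus K_0$ into $Gr(q',L)$, where $L=AV\oplus K_0$. The second is a holomorphic map $f_2$ into $Gr(q',N)$, where $N=Z_0'\oplus K_1=AZ_0\oplus K$. The space $N$ is null, so $Gr(q',N)\subset S'$, and $\dim N=q+\dim K\le\ell'-\ell+q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $A$, $K$ and $M$ as above, at some point $Z_0$. The map $f$ is real analytic by Lemma~\ref{orth} and $S$ is connected, so $f(Z)\subset AZ\oplus K$ for all $Z\in S$. Together with Lemma~\ref{rank}, this gives $\dim(f(Z)\cap K)=q'-q$ everywhere.

Let $E$ be a null $\ell$-plane. Then $Z\mapsto f(Z)\cap K$ is a holomorphic map from $Gr(q,E)$ to $Gr(q'-q,K)$, and the latter has dimension at most
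$$q'(\ell'-\ell+q-q')<q(\ell-q)=\dim Gr(q,E).$$
A Grassmannian has Picard number one, so every holomorphic map from it to a projective manifold of smaller dimension is constant. Let $K_E$ be the constant value. Then $f(Z)/K_E$ is the graph of a linear map $AZ\to K/K_E$ depending holomorphically on $Z\in Gr(q,E)$. Every holomorphic section of the dual tautological bundle of $Gr(q,E)$ comes from $E^*$, so these maps are the restrictions of one linear map on $AE$. Hence the $f(Z)$ with $Z\subset E$ span a space of dimension at most $q'+\ell-q$.

Now apply Proposition~\ref{growth} to $g=f$, with $W=M$ and $r=\ell-q$. It gives
$$n+\dim K=\dim M=d_n\le d_\ell+n-\ell\le n+q'-q.$$
So $\dim K=q'-q$, and $f(Z)=AZ\oplus K$ for all $Z\in S$.
\end{proof}

\end{document}
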